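\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\exit}{exit}

\title{Decidable length constraints in free monoids and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Word equations with linear length constraints were recently shown to be undecidable. We prove that for every quadratic system of word equations with rational constraints, the infimum of any integer linear form in the lengths of a solution is computable. Satisfiability with one linear length inequality is therefore decidable. The same holds for orientable quadratic systems in free groups. For regular word equations we compute the closed convex hull of the length vectors, which is a rational polyhedron.

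We also show that the undecidability depends on the length function. Free monoids, and all finitely generated groups with decidable existential theory, have a computable proper length function for which arbitrary equations with arbitrary linear length constraints are decidable.
\end{abstract}

\maketitle

\section{Introduction}

Whether word equations can be solved subject to linear conditions on the lengths of the unknowns was for decades a central question about free monoids \cite{BS}, and it lies behind much of the work on string solvers \cite{Amadini}. Ciobanu, Evetts and Levine \cite{CEL} proved that the corresponding problem is decidable in virtually abelian groups, where every length constraint is an effectively constructible rational set. In free monoids the answer is now known to be negative. This was announced by Li (see the account in \cite{MS}), and proofs are given by Gambhir \cite{Gambhir} and by Mansutti and Starchak \cite{MS}. It remains to find out which questions about lengths can still be answered.

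The natural class to examine is that of \emph{quadratic} systems, in which each variable occurs at most twice. Their length vectors need not form a semilinear set, so the method of \cite{CEL} is unavailable. Lin and Majumdar \cite{LM} allow arbitrary linear constraints, but require the counter system associated with the equation to be flat. Day and Konefal allow arbitrary linear constraints for quadratic equations in two unknowns (see the discussion in \cite{Gambhir}). Ciobanu and Zetzsche \cite{CZ} treat all word equations, with counting constraints built from the relation $\neq$. None of these results decides, for an arbitrary quadratic equation, whether it has a solution with $|X|<|Y|$. Our main result does.

\begin{theorem}\label{thm:main}
There is an algorithm that takes as input a system with rational constraints, which is either
\begin{itemize}
\item[(i)] a quadratic system in a free monoid, or
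\item[(ii)] an orientable quadratic system in a free group,
\end{itemize}
together with positive integer weights on the letters and integers $c_1,\dots,c_n$, and computes
\[
\inf\Big\{\sum_{i=1}^n c_i\,|\sigma(X_i)| : \sigma\text{ is a solution}\Big\}\in\Z\cup\{\pm\infty\}.
\]
In particular, it is decidable whether the system has a solution satisfying a given linear length inequality, and whether all its solutions satisfy one.
\end{theorem}

The coefficients $c_i$ may have either sign, and this is the source of the difficulty. Nielsen transformations act on the coefficients by non-negative integer matrices, so we face a positivity question for a rational set of matrix products. We answer it using two facts: (1) inside a strongly connected component of the Nielsen graph, an active variable that occurs on both sides of an equation can be lengthened while all other variables stay fixed (Proposition \ref{prop:pump}); and (2) as a result, the coefficients of the active variables stay bounded below unless the infimum is $-\infty$ (Proposition \ref{prop:lower}).

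The Nielsen graph is classical \cite{RD,LM}, and the terms `winner' and `loser' come from Rauzy induction \cite{Rauzy}. Pumping of quadratic equations under rational constraints is studied by Diekert, Natterer and Thumm \cite{DNT}, whose work is the closest to fact (1). The way we use Dickson's Lemma to stop a tree search goes back to Karp and Miller \cite{KM}.

A system of word equations is \emph{regular} if each variable occurs at most once among the left sides and at most once among the right sides (compare \cite{DMN}). For these systems we can compute all valid linear inequalities at once.

\begin{theorem}\label{thm:hull}
For a regular system of word equations with rational constraints, the closed convex hull of the length vectors of the solutions is an effectively constructible rational polyhedron.
\end{theorem}

Finally, we keep all systems and all linear constraints, and change the way length is measured.

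\begin{theorem}\label{thm:metric}
Let $G$ be a finitely generated free monoid, or a finitely generated group whose existential theory with constants is decidable. Then $G$ has a computable proper length function $\ell$ for which the Diophantine problem with linear length constraints is decidable. Moreover, $\ell$ can be chosen to agree with word length on any given ball.
\end{theorem}

These results fall short of a complete description of what is decidable. Theorem \ref{thm:main} does not cover variables with three or more occurrences, non-orientable equations in free groups, or a length \emph{equation}, which amounts to two inequalities. We give no complexity bounds. The function $\ell$ in Theorem \ref{thm:metric} is a weighted word length for a generating set that may be infinite, so it does not give a new group whose ordinary word metric has decidable length constraints.

\section{Preliminaries}

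\subsection{Words and weights}

Let $A$ be a finite alphabet with an involution $a\mapsto\ov a$, which may have fixed points. Extend it to $A^*$ by $\ov{vw}=\ov w\,\ov v$. An ordinary free monoid is treated by setting $\ov a=a$ for every letter. Fix a weight $\omega\colon A\to\N\setminus\{0\}$ with $\omega(\ov a)=\omega(a)$, and write $|w|$ for the sum of the weights of the letters of $w$.

Let $\Omega$ be a finite set of variables. A \emph{variable symbol} is $X$ or $\ov X$ with $X\in\Omega$, and both count as occurrences of $X$. A \emph{symbol} is a letter or a variable symbol. Assignments $\sigma\colon\Omega\to A^*$, and substitutions of words of symbols for variables, are extended to morphisms that fix the letters and commute with the involution.

\subsection{Quadratic systems}

A \emph{system} is a finite sequence of equations $U=V$ between words of symbols. The \emph{sign} of an occurrence of $X$ is $+$ if it is an $X$ in a left side or an $\ov X$ in a right side, and is $-$ otherwise.

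\begin{definition}
A system is \emph{quadratic} if each variable occurs at most twice in it. A quadratic system is \emph{plain} if no symbol $\ov X$ appears, and \emph{orientable} if every variable that occurs twice does so with opposite signs. It is \emph{admissible} if it is plain or orientable.
\end{definition}

The plain systems are the usual quadratic systems of word equations. The regular systems are those that are both plain and orientable. Every admissible system has the following property.
\begin{equation}\label{eq:same}
\text{\parbox{0.8\textwidth}{If a variable occurs on both sides of an equation, then its two occurrences are the same symbol.}}
\end{equation}

\subsection{Rational constraints and finite monoids}\label{sec:rational}

A \emph{rational constraint} requires $\sigma(X)$ to belong to a given regular language $L_X$. Choose a morphism $h$ from $A^*$ to a finite monoid $N$ that recognises every $L_X$. Put $M=N\times N^{\mathrm{op}}$, with involution $\ov{(m,n)}=(n,m)$, and put $\mu(w)=(h(w),h(\ov w))$. Then $\mu\colon A^*\to M$ is a morphism that recognises every $L_X$ and satisfies $\mu(\ov w)=\ov{\mu(w)}$. We fix $M$ and $\mu$.

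We need two standard facts. The first is the stability of finite monoids.

\begin{lemma}\label{lem:stable}
If $c,m\in M$ and $m\in McmM$, then $m\in Mcm$.
\end{lemma}

\begin{proof}
Write $m=pcmq$, and choose $n\geq1$ such that $(pc)^n$ is idempotent. Then $m=(pc)^nmq^n$, and so $m=(pc)^nm$.
\end{proof}

\begin{lemma}[Dickson \cite{Dickson}]\label{lem:Dickson}
Order $\N^d$ coordinatewise. Every subset of $\N^d$ has finitely many minimal elements, and every infinite sequence in $\N^d$ has an infinite non-decreasing subsequence.
\end{lemma}

\subsection{The Diophantine problem with length constraints}

The \emph{length vector} of a solution $\sigma$ is $(|\sigma(X)|)_{X\in\Omega}$. The Diophantine problem with linear length constraints asks for a solution whose length vector satisfies a given finite system of integer linear equations and inequalities.

\begin{example}
Consider $XbY=YbX$ with the constraint $X\in a^*$ and unit weights. The equation says that $Xb$ and $Yb$ commute. Since $Xb$ is primitive, the solutions are $X=a^m$ and $Y=(a^mb)^ka^m$, for $m,k\geq0$. The length vectors are the pairs $(m,n)$ such that $m+1$ divides $n+1$. This set is not semilinear, but its closed convex hull is the cone $0\leq m\leq n$. Thus every solution satisfies $|X|\leq|Y|$, although equating the lengths of the two sides gives no information.
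\end{example}

\section{The Nielsen graph: effective construction}\label{sec:graph}

In this section we recall how the solutions of a quadratic system are described by the paths in a finite graph, and we examine its strongly connected components.

\begin{definition}
A \emph{state} $s$ consists of a set $\Omega_s$ of variables, an admissible system over $\Omega_s$, and an element $\mu_s(X)\in M$ for each $X\in\Omega_s$. A \emph{solution} of $s$ assigns a \emph{non-empty} word $\sigma(X)$ to each variable, satisfies the system, and has $\mu(\sigma(X))=\mu_s(X)$ for all $X$. A state is \emph{terminal} if it has no equations.
\end{definition}

We extend $\mu_s$ to symbols by $\mu_s(a)=\mu(a)$ and $\mu_s(\ov X)=\ov{\mu_s(X)}$. Given an admissible system with rational constraints, we may choose which variables are empty, delete them, and choose the images in $M$ of the others. So its solution set is an effectively given finite union of solution sets of states.

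\begin{definition}\label{def:moves}
Let $U=V$ be the first equation of a state $s$. The \emph{moves} from $s$ are as follows.
\begin{itemize}
\item[(N1)] If $U$ and $V$ are empty, delete the equation.
\item[(N2)] If $U$ and $V$ begin with the same symbol, delete it from both.
\end{itemize}
For the remaining moves, one side begins with a variable symbol $x$ and the other with a symbol $y\neq x$. By \eqref{eq:same} we also have $y\neq\ov x$.
\begin{itemize}
\item[(N3)] If $\mu_s(x)=\mu_s(y)$, substitute $x\mapsto y$ throughout the system, discard the variable of $x$, and delete the initial $y$ from both sides of the first equation.
\item[(N4)] Choose $m\in M$ with $\mu_s(y)m=\mu_s(x)$. Substitute $x\mapsto yx$ throughout the system, delete the initial $y$ from both sides of the first equation, and let $m$ be the new value of $x$ in $M$.
\end{itemize}
In (N3) and (N4), the variable of $x$ is the \emph{winner}, and the letter $y$, or the variable of $y$, is the \emph{loser}.
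\end{definition}

A path $p$ of moves has an associated substitution $\theta_p$, obtained by applying the substitutions of its moves in order. The moves (N1) and (N2) contribute the identity. The \emph{size} of a state is its number of equations plus its number of occurrences of symbols.

\begin{lemma}\label{lem:graph}
Moves take states to states and never increase the size. If $p$ is a path from $s$ to $s'$ and $\sigma$ is a solution of $s'$, then $\sigma\theta_p$ is a solution of $s$. Every solution of $s$ arises in this way from some terminal $s'$.
\end{lemma}

\begin{proof}
In (N3) and (N4), the net effect on the loser is that its initial occurrence is deleted, and one new occurrence is created at the other occurrence of the winner, if there is one. So the system remains quadratic, its size does not increase, and a plain system remains plain.

Suppose that the system is orientable, that the loser is a variable $Y$, and that the winner $X$ occurs twice. After interchanging a variable with its bar if necessary, we have $x=X$ and $y=Y$. These two initial occurrences have opposite signs. Hence the other occurrence of $X$ has the sign of the deleted occurrence of $Y$, and so does the new occurrence of $Y$. Thus the system remains orientable.

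The second assertion follows from the definition of the moves. For the third, let $\sigma$ be a solution of a non-terminal state to which neither (N1) nor (N2) applies. Both sides of the first equation are non-empty, and they do not begin with two distinct letters. So we can name their initial symbols $x$ and $y$ in such a way that $x$ is a variable symbol and $\sigma(y)$ is a prefix of $\sigma(x)$. If the two words are equal we apply (N3), and otherwise we apply (N4). In every case $\sigma$ comes from a solution of the next state, and the size plus $\sum_X|\sigma(X)|$ decreases.
\end{proof}

Only finitely many states are reachable from a given state, and they can be listed. A terminal state has a solution if and only if each of the regular languages $\mu^{-1}(\mu_s(X))\setminus\{\varepsilon\}$ is non-empty. By Lemma \ref{lem:graph} we can therefore decide which states have solutions. The \emph{Nielsen graph} consists of the reachable states that have solutions, and the moves between them.

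By a \emph{component} we mean a strongly connected component $\C$ of this graph. A move or path is \emph{internal} if it stays in $\C$. A variable is \emph{active} if it is the winner of some internal move of $\C$. We write $W$ for the set of active variables.

\begin{lemma}\label{lem:component}
Let $\C$ be a component.
\begin{itemize}
\item[(1)] Every internal move has type (N4). In every state of $\C$, each active variable occurs twice in the first equation.
\item[(2)] If two consecutive internal moves have different winners, then the winner of the first is the loser of the second.
\end{itemize}
\end{lemma}

\begin{proof}
The size is constant on $\C$, so every internal move has type (N4) and its winner occurs twice. Such a move shortens the first equation if the second occurrence of the winner lies in a later equation, and otherwise preserves its length. Every internal move lies on a closed path, so the former case does not arise. Consequently internal moves preserve the number of occurrences of each variable in the first equation. This proves (1).

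After a move of type (N4), the symbol $x$ still begins its side. Its variable is therefore the winner or the loser of the next internal move, which proves (2).
\end{proof}

\section{Pumping under rational constraints}

We now show that an active variable occurring on both sides can be lengthened on its own. Without constraints this is a one-line computation. With constraints, we use the loops of the component to control the image in $M$.

\begin{proposition}\label{prop:pump}
Let $s$ be a state in a component $\C$, and let $X$ be an active variable that occurs on both sides of the first equation of $s$. Then $s$ has a sequence of solutions that agree on all variables other than $X$, and in which the length of $X$ tends to infinity.
\end{proposition}

\begin{proof}
Fix a solution $\sigma$ of $s$. Choose a closed path at $s$ that uses every internal move of $\C$, and let $\lambda$ be its substitution. Then $\sigma\lambda^N$ is a solution of $s$ for every $N\geq0$.

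The substitution of an internal move sends each symbol to a word containing that symbol, and sends the winner to a word that also contains the loser or its bar. This has two consequences. First, if $z$ is a symbol of an active variable, then $\lambda^N(z)$ has at least $N+1$ symbols, so
\begin{equation}\label{eq:grow}
|\sigma\lambda^N(z)|\longrightarrow\infty\quad\text{as }N\to\infty.
\end{equation}
Second, apply Lemma \ref{lem:component}(2) to the cyclic sequence of winners along the path. The image under $\lambda$ of each winner contains an occurrence of the preceding winner. Hence there is an $r$ such that $\lambda^r(X)$ contains an occurrence of every active variable.

By \eqref{eq:same}, the first equation $U=V$ has the form $U_1xU_2=V_1xV_2$ with $x\in\{X,\ov X\}$, and $X$ occurs nowhere else in the system. By symmetry we may assume that $\sigma(V_1)=\sigma(U_1)c$ for a word $c$. Writing $w=\sigma(x)$, we have
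\begin{equation}\label{eq:shift}
w\,\sigma(U_2)=c\,w\,\sigma(V_2).
\end{equation}
If $c$ is empty, then $w$ can be replaced by any word without violating the equations. The words $\sigma\lambda^N(x)$ have the required image in $M$, so we are done by \eqref{eq:grow}.

Assume that $c$ is non-empty. Multiplying \eqref{eq:shift} on the left by $c^k$ shows that the equations still hold when $w$ is replaced by $c^kw$. It remains to prove that $\mu(c^kw)=\mu(w)$ for infinitely many $k$. We first claim that
\begin{equation}\label{eq:J}
\mu(w)\in M\mu(cw)M.
\end{equation}

Write $V=V_0T$, where the last symbol $z$ of $V_0$ belongs to an active variable and $T$ contains no active variable. The word $V_1x$ is a prefix of $V_0$, so $cw$ is a factor of $\sigma(V_0)$. Each internal move applies its substitution and then deletes an initial symbol. Hence $\lambda^N(V)=D_NV$ for some word $D_N$. Since $\lambda$ fixes $T$, it follows that $\lambda^N(V_0)=D_NV_0$. Thus $\sigma(V_0)$ and $\sigma\lambda^N(z)$ are both suffixes of $\sigma\lambda^N(V_0)$. By \eqref{eq:grow}, the first is a suffix of the second when $N$ is large. As $\sigma\lambda^N$ is a solution of $s$, we obtain
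\[
\mu_s(z)\in M\mu(cw)M.
\]
On the other hand, $\mu(w)=\mu(\sigma\lambda^r(x))$, and $\lambda^r(x)$ contains $z$ or $\ov z$. In the first case \eqref{eq:J} follows. In the second case $\mu(w)\in M\mu(\ov{cw})M$, and applying the involution gives $\mu(\ov w)\in M\mu(cw)M$. Therefore
\[
\mu(w)\in M\mu(\ov{cw})M\subseteq M\mu(\ov w)M\subseteq M\mu(cw)M,
\]
which proves the claim.

By Lemma \ref{lem:stable} there is an $e\in M$ with $e\mu(cw)=\mu(w)$. By \eqref{eq:shift} the word $w$ is a prefix of $cw$, say $cw=wd$. Then $c^kw=wd^k$, and for all $k\geq0$ we have
\[
e\,\mu(c)\,\mu(c^kw)=e\,\mu(cw)\,\mu(d^k)=\mu(wd^k)=\mu(c^kw).
\]
So left multiplication by $\mu(c)$ is injective on the finite set $\{\mu(c^kw):k\geq0\}$, which it maps into itself. It is therefore a permutation of this set, and $\mu(c^kw)=\mu(w)$ whenever $k$ is a multiple of its order.
\end{proof}

\section{Length constraints in free monoids}

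\subsection{Costs}

A \emph{cost} at a state $s$ is a vector $u\in\Z^{\Omega_s\cup A}$. For a solution $\sigma$ of $s$, put
\[
u(\sigma)=\sum_{z\in\Omega_s\cup A}u_z|\sigma(z)|,
\qquad\text{and let}\qquad
\val(s,u)=\inf_\sigma u(\sigma).
\]
Inequalities between costs are understood coordinatewise. Note that $u\leq v$ implies $\val(s,u)\leq\val(s,v)$.

We transport costs along moves. Moves (N1) and (N2) leave the cost unchanged. Moves (N3) and (N4) add the entry of the winner to the entry of the loser, and (N3) also discards the entry of the winner. Write $u^p$ for the cost obtained along a path $p$ from $s$, and $s_p$ for the end of $p$. The map $u\mapsto u^p$ is linear and order-preserving, and
\[
u^p(\sigma)=u(\sigma\theta_p)
\]
for each solution $\sigma$ of $s_p$. In particular, $\val(s,u)\leq\val(s_p,u^p)$.

Now fix a component $\C$ that is not a terminal state, and let $W$ be its set of active variables. Along an internal path, the entries of $u^p$ on $W$ depend only on the entries of $u$ on $W$. For $s\in\C$, let $\exit(s,u)$ be the least value of $\val(s_e,u^e)$ over the moves $e$ from $s$ that leave $\C$, or $+\infty$ if there are none. By Lemma \ref{lem:graph},
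\begin{equation}\label{eq:exit}
\val(s,u)=\inf\{\exit(s_p,u^p):p\text{ an internal path from }s\},
\end{equation}
where the empty path is included.

\begin{lemma}\label{lem:simple}
If $u\geq0$ on $W$, then the infimum in \eqref{eq:exit} can be taken over the paths that do not repeat a state.
\end{lemma}

\begin{proof}
By induction along an internal path, every winner has a non-negative entry, and so no entry ever decreases. Suppose that $p=q\gamma r$ with $\gamma$ a non-empty closed path. Then $u^q\leq u^{q\gamma}$, and hence $u^{qr}\leq u^p$. So $p$ can be replaced by the shorter path $qr$.
\end{proof}

Active variables with both occurrences on one side may have negative entries even when $\val(s,u)$ is finite. The next result shows that these entries cannot accumulate.

\begin{proposition}\label{prop:lower}
Let $s\in\C$, and let $m$ be the least element of $\{0\}\cup\{u_X:X\in W\}$. If $\val(s,u)>-\infty$, then $u^p_X\geq m$ for every internal path $p$ from $s$ and every $X\in W$.
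\end{proposition}

\begin{proof}
Call an active variable \emph{two-sided} at a state if it occurs on both sides of the first equation. For every internal $p$ we have $\val(s_p,u^p)>-\infty$. So Proposition \ref{prop:pump} gives
\begin{equation}\label{eq:twosided}
u^p_X\geq0\quad\text{whenever $X$ is two-sided at }s_p.
\end{equation}

We induct on the length of $p$. Consider a further internal move $e$, with winner $X$ and loser $Y$. Only the entry of $Y$ changes, so we may assume that $Y\in W$. Its new entry is $u^p_X+u^p_Y$.

If either $X$ or $Y$ is two-sided at $s_p$, then one summand is non-negative by \eqref{eq:twosided}, and the other is at least $m$ by induction.

Otherwise, by Lemma \ref{lem:component}(1), both occurrences of $X$ lie on one side of the first equation, and both occurrences of $Y$ lie on the other. The move deletes one occurrence of $Y$ and creates one next to the second occurrence of $X$. So $Y$ is two-sided at $s_{pe}$, and its new entry is non-negative by \eqref{eq:twosided} applied to $pe$.
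\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:val}
The value $\val(s,u)$ is computable from the state $s$ and the cost $u$.
\end{theorem}

\begin{proof}
If $s$ has no solution, the value is $+\infty$. If $s$ is terminal, its variables range independently over regular languages. We can decide whether each of these is finite, and compute the least weight and, when it exists, the greatest weight of its words. This determines the value.

Otherwise let $\C$ be the component of $s$. By induction on the acyclic graph of components, the function $\exit$ is computable on $\C$. By Lemma \ref{lem:simple}, we can therefore compute $\val(s',v)$ for every $s'\in\C$ and every cost $v$ that is non-negative on $W$.

Let $p=q\gamma$ be an internal path from $s$, where $\gamma$ is a non-empty closed path. Put $\Delta=u^p-u^q$, and suppose that $\Delta\geq0$ on $W$. We call $p$
\begin{itemize}
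\item \emph{reducible} if $\val(s_q,\Delta)\geq0$;
\item \emph{divergent} if $\val(s_q,\Delta)<0$ and $\Delta$ vanishes on every winner of $\gamma$.
\end{itemize}
A path has one of these properties if it does so for some factorisation $q\gamma$. Both properties are decidable by the previous paragraph.

Let $m$ be as in Proposition \ref{prop:lower}. For $N=1,2,\dots$ we examine all internal paths from $s$ of length at most $N$, and apply three tests.
\begin{itemize}
\item[(T1)] If some $u^p$ has an entry less than $m$ on $W$, output $-\infty$.
\item[(T2)] If some path is divergent, output $-\infty$.
\item[(T3)] If every path of length $N$ has a reducible prefix, output the least value of $\exit(s_p,u^p)$ over the paths of length at most $N$.
\end{itemize}

\emph{Correctness.} Test (T1) is justified by Proposition \ref{prop:lower}.

If $q\gamma$ is divergent, then $\Delta^\gamma=\Delta$, because each move of $\gamma$ adds a zero entry of $\Delta$ to another entry. By linearity, $u^{q\gamma^k}=u^q+k\Delta$ for all $k\geq0$. Evaluating at a solution $\sigma$ of $s_q$ with $\Delta(\sigma)<0$ shows that $\val(s,u)=-\infty$. This justifies (T2).

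If $q\gamma$ is reducible, then $u^q(\sigma)\leq u^{q\gamma}(\sigma)$ for every solution $\sigma$ of $s_q$. Hence, for any internal continuation $r$,
\[
\exit(s_{qr},u^{qr})\leq\exit(s_{q\gamma r},u^{q\gamma r}).
\]
Under the hypothesis of (T3), every path of length at least $N$ in \eqref{eq:exit} can thus be replaced by a shorter one. This justifies (T3).

\emph{Termination.} Suppose that no test ever succeeds. Then $u^p\geq m$ on $W$ for \emph{all} internal paths $p$ from $s$, and none of these paths is divergent. By K\"onig's Lemma there is an infinite internal path $P$ with no reducible prefix.

Let $W_\infty\subseteq W$ be the set of variables that win infinitely often along $P$. By Lemma \ref{lem:Dickson}, there are prefixes $p_1,p_2,\dots$ of $P$, of increasing length and all ending at the same state, such that
\[
u^{p_1}\leq u^{p_2}\leq\cdots\quad\text{on }W.
\]
We may assume that every winner after $p_1$ belongs to $W_\infty$. Put $\Delta_j=u^{p_{j+1}}-u^{p_j}$, so that $\Delta_j\geq0$ on $W$.

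Case 1: the sequence $u^{p_j}$ is bounded on $W_\infty$. Then $\Delta_j$ vanishes on $W_\infty$ for large $j$. So $p_{j+1}$ is either reducible or divergent, which is a contradiction.

Case 2: $u^{p_j}_X\to\infty$ for some $X\in W_\infty$. Choose $j$ such that $d=u^{p_j}-u^{p_1}$ has $d_X\geq-m$. If $p_jr$ is a prefix of $P$, then $p_1r$ is also an internal path from $s$. Therefore
\begin{equation}\label{eq:persist}
u^{p_jr}=u^{p_1r}+d^{\,r}\geq m+d^{\,r}\quad\text{on }W.
\end{equation}
Since $d\geq0$ on $W$, the entries of $d^{\,r}$ on $W$ are non-negative, and do not decrease as $r$ is extended.

Form a directed graph on $W_\infty$, with an arc from $Y$ to $Z\neq Y$ if, infinitely often along $P$, a win by $Y$ is immediately followed by a win by $Z$. These are the arcs used infinitely often by the sequence of winners, so the graph is strongly connected. By Lemma \ref{lem:component}(2), such an arc means that $Y$ loses to $Z$ infinitely often. So once $d^{\,r}_Z\geq-m$ holds, $d^{\,r}_Y\geq-m$ holds for all sufficiently long $r$. Starting from $X$, we conclude that eventually $d^{\,r}\geq-m$ on all of $W_\infty$.

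By \eqref{eq:persist}, from some point on every winner along $P$ has a non-negative entry. Hence, for large $i$, all entries of $\Delta_i$ are non-negative, and $p_{i+1}$ is reducible. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Write the solution set as a finite union of solution sets of states. At each of these states, take the cost with entry $c_i$ at each remaining variable $X_i$ and entry $0$ at each letter. The required infimum is the least of the values computed by Theorem \ref{thm:val}. The costs of solutions are integers, so a solution of cost at most $k$ exists if and only if the infimum is at most $k$. Entailment of an inequality is decided by applying this to its negation.
\end{proof}

The same argument computes the infimum for every admissible system with rational constraints, and we use this in Section \ref{sec:groups}.

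\subsection{Convex hulls}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
A regular system is plain and orientable, and moves preserve both properties. So in every component, each active variable occurs on both sides of the first equation.

Let $K(s)\subseteq\R^{\Omega_s\cup A}$ be the closed convex hull of the vectors $(|\sigma(z)|)_z$, as $\sigma$ ranges over the solutions of $s$. The closed convex hull of finitely many rational polyhedra is an effectively constructible rational polyhedron. It therefore suffices to construct each $K(s)$, which we do by induction on the components. If $s$ is terminal, then $K(s)$ is a computable product of points, intervals and half-lines.

Otherwise, consider the finitely many paths $pe$ from $s$ in which $p$ is internal and repeats no state, and $e$ leaves the component. Each $\theta_{pe}$ induces an integer linear map on length vectors. Take the closed convex hull of the images of the polyhedra $K(s_{pe})$ under these maps, and add the cone spanned by the unit vectors of the active variables. Call the resulting rational polyhedron $Q$.

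By Proposition \ref{prop:pump}, each of these unit vectors is a recession direction of $K(s)$. Hence $Q\subseteq K(s)$. Conversely, suppose that $u$ is an integer vector and that $u\cdot v\geq k$ for all $v\in Q$. Then $u\geq0$ on $W$, so Lemma \ref{lem:simple} gives $\val(s,u)\geq k$. As $Q$ is an intersection of such half-spaces, $K(s)\subseteq Q$.
\end{proof}

\section{Length constraints in free groups}\label{sec:groups}

Let $F$ be the free group with finite basis $B$. Put $A=B\cup B^{-1}$ with $\ov a=a^{-1}$, and identify the elements of $F$ with reduced words. The weighted length of an element is the weight of its reduced word.

A system $w_1=\dots=w_k=1$ over $F$ is \emph{orientable quadratic} if each variable occurs at most twice in it, and each variable that occurs twice does so once with exponent $1$ and once with exponent $-1$. A rational constraint requires a variable to lie in a given rational subset of $F$. By Benois' theorem \cite{Benois}, the reduced words representing a rational subset form an effectively constructible regular language. The reduction below is the standard one; see \cite{DGH}.

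\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Replace an equation $z_1\cdots z_n=1$ with $n>3$ by the equations $z_1z_2T^{-1}=1$ and $Tz_3\cdots z_n=1$, where $T$ is a new variable. This keeps the system orientable quadratic. After repeating this, and padding shorter equations with empty words, every equation has the form $z_1z_2z_3=1$.

Three reduced words have trivial product in $F$ if and only if there are words $P,Q,R$ such that, in $A^*$,
\[
z_1=P\,\ov Q,\qquad z_2=Q\,\ov R,\qquad z_3=R\,\ov P.
\]
Replace each group equation by these three word equations, using new variables $P,Q,R$ each time and writing $\ov X$ for $X^{-1}$. Require each old variable to be a reduced word, and to represent an element of its rational subset if it has one. These are rational constraints in $A^*$.

The old variables occur only in left sides, and those that occur twice do so once barred and once unbarred. Each new variable occurs only in right sides, once barred and once unbarred. So the new system is orientable. Its solutions restrict to exactly the solutions of the original system, with the same lengths. The result follows from Theorem \ref{thm:val}, as in part (i).
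\end{proof}

\section{Changing the length function}

In this section $G$ is as in Theorem \ref{thm:metric}, and $S$ is a finite generating set. For free monoids and free groups, the decidability of the existential theory is due to Makanin \cite{Mak1,Mak2}. We write the proof for groups. For free monoids, omit all inverses.

A \emph{length function} is a map $\ell\colon G\to\N$ that vanishes only at the identity and satisfies $\ell(gh)\leq\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$. It is \emph{proper} if its balls are finite. We construct $\ell$ by the method of finite extensions, adding weighted generators as shortcuts.

Let $T$ be a finite set of elements of $G$, with positive integer weights, that contains $S$. Write $\ell_T$ for the corresponding weighted word length. Let $E$ be a system of equations in variables $X_1,\dots,X_k$, and let $\Theta$ be a system of linear constraints on a vector $n=(n_1,\dots,n_k)$ of positive integers. For a word $w$ in the elements of $T$, the variables and their inverses, let $\omega_n(w)$ be its weight when $X_j^{\pm1}$ is given weight $n_j$.

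\begin{definition}
A pair $(\sigma,n)$ is \emph{consistent} if $\sigma$ solves $E$, the vector $n$ satisfies $\Theta$, and $n_j\leq\omega_n(w)$ whenever $\sigma(X_j)=\sigma(w)$ in $G$.
\end{definition}

\begin{lemma}\label{lem:consistent}
It is decidable whether a consistent pair exists, and one can be found if it does.
\end{lemma}

\begin{proof}
For fixed $n$, only finitely many pairs $(j,w)$ have $\omega_n(w)<n_j$. So the existence of a suitable $\sigma$ is expressed by an existential sentence, and we can search for a consistent pair. In parallel, we search for a certificate that there is none.

Let $\Pi_1\subseteq\Pi_2\subseteq\cdots$ be a computable sequence of finite sets exhausting the pairs $(j,w)$. Call $P\subseteq\Pi_N$ \emph{viable at level $N$} if both of the following hold:
\begin{itemize}
\item some solution $\sigma$ of $E$ has $P=\{(j,w)\in\Pi_N:\sigma(X_j)=\sigma(w)\}$;
\item some $n$ satisfying $\Theta$ has $n_j\leq\omega_n(w)$ for all $(j,w)\in P$.
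\end{itemize}
Viability is decidable. A consistent pair gives a viable set at every level, so a level with no viable set is a certificate.

Suppose that every level has a viable set. Viable sets restrict to viable sets. By K\"onig's Lemma there is a set $P_\infty$ such that $P_\infty\cap\Pi_N$ is viable at level $N$ for every $N$. Each $\omega_n(w)$ is an affine function of $n$ with coefficients in $\N$. By Lemma \ref{lem:Dickson}, the inequalities $n_j\leq\omega_n(w)$ for $(j,w)\in P_\infty$ all follow from finitely many of them. Hence a single vector $n$ satisfies $\Theta$ and all these inequalities.

Now choose $N$ such that $\Pi_N$ contains every $(j,w)$ with $\omega_n(w)<n_j$. None of these pairs belongs to $P_\infty$. So a solution $\sigma$ realising $P_\infty\cap\Pi_N$ makes $(\sigma,n)$ consistent. Thus one of the two searches stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
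We construct finite weighted sets $T_0\subseteq T_1\subseteq\cdots$ and integers $R_0<R_1<\cdots$, such that every generator added to $T_i$ at a later stage has weight greater than $R_i$. An element may be listed more than once, with different weights. Start with $T_0=S$, with unit weights, and let $R_0$ be the radius of the prescribed ball.

Put $\ell=\min_i\ell_{T_i}$. This is a length function, and
\begin{equation}\label{eq:frozen}
\ell(g)\leq R_i\quad\Longrightarrow\quad\ell(g)=\ell_{T_i}(g).
\end{equation}
It follows that $\ell$ is proper and agrees with word length on the prescribed ball. It is computable provided that the construction is effective, since \eqref{eq:frozen} applies as soon as $R_i\geq\ell_{T_0}(g)$.

Enumerate all instances of the Diophantine problem with linear length constraints, and treat the $i$th instance at stage $i$. Split it into finitely many cases, by choosing which variables have $\ell$-length at most $R_i$, and choosing their values in the finite $\ell_{T_i}$-ball of that radius. By \eqref{eq:frozen}, we know the $\ell$-lengths of these values. After substituting them, each case is an instance $(E,\Theta)$ in which $\Theta$ includes $n_j>R_i$ for every remaining variable. Apply Lemma \ref{lem:consistent} to each case, with $T=T_i$.

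If some case has a consistent pair $(\sigma,n)$, form $T_{i+1}$ by adding each $\sigma(X_j)$ to $T_i$ with weight $n_j$. Choose $R_{i+1}$ larger than $R_i$ and all the $n_j$. Consistency gives $\ell_{T_{i+1}}(\sigma(X_j))=n_j$, and then \eqref{eq:frozen} gives $\ell(\sigma(X_j))=n_j$. So the instance has a solution with respect to $\ell$.

If no case has a consistent pair, put $T_{i+1}=T_i$ and $R_{i+1}=R_i+1$. The instance then has no solution with respect to $\ell$. Indeed, a solution $\sigma$ would fall into one of the cases. By the triangle inequality and the bound $\ell\leq\ell_{T_i}$, it would form a consistent pair with the vector $n_j=\ell(\sigma(X_j))$.

The construction is effective, and running it up to stage $i$ decides the $i$th instance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amadini} R.~Amadini. A survey on string constraint solving. \emph{ACM Comput. Surv.}, 55(1), 2021.

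\bibitem{Benois} M.~Benois. Parties rationnelles du groupe libre. \emph{C. R. Acad. Sci. Paris S\'er. A}, 269:1188--1190, 1969.

\bibitem{BS} J.~R.~B\"uchi and S.~Senger. Definability in the existential theory of concatenation and undecidable extensions of this theory. \emph{Z. Math. Logik Grundlag. Math.}, 34(4):337--342, 1988.

\bibitem{CEL} L.~Ciobanu, A.~Evetts and A.~Levine. Effective equation solving, constraints and growth in virtually abelian groups. arXiv preprint, 2023.

\bibitem{CZ} L.~Ciobanu and G.~Zetzsche. Slice closures of indexed languages and word equations with counting constraints. arXiv:2405.07911, 2024.

\bibitem{DMN} J.~D.~Day, F.~Manea and D.~Nowotka. The hardness of solving simple word equations. arXiv:1702.07922, 2017.

\bibitem{Dickson} L.~E.~Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{Amer. J. Math.}, 35(4):413--422, 1913.

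\bibitem{DGH} V.~Diekert, C.~Guti\'errez and C.~Hagenah. The existential theory of equations with rational constraints in free groups is PSPACE-complete. \emph{Inform. and Comput.}, 202(2):105--140, 2005.

\bibitem{DNT} V.~Diekert, S.~Natterer and A.~Thumm. Quadratic word equations with regular constraints and the exponent of periodicity. arXiv:2511.08208, 2025.

\bibitem{Gambhir} S.~Gambhir. Satisfiability of word equations with length constraints is undecidable. arXiv:2612.13897.

\bibitem{KM} R.~M.~Karp and R.~E.~Miller. Parallel program schemata. \emph{J. Comput. System Sci.}, 3(2):147--195, 1969.

\bibitem{LM} A.~W.~Lin and R.~Majumdar. Quadratic word equations with length constraints, counter systems, and Presburger arithmetic with divisibility. arXiv:2007.15478, 2020.

\bibitem{Mak1} G.~S.~Makanin. The problem of solvability of equations in a free semigroup. \emph{Mat. Sb. (N.S.)}, 103(145):147--236, 1977.

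\bibitem{Mak2} G.~S.~Makanin. Decidability of the universal and positive theories of a free group. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 48(4):735--749, 1984.

\bibitem{MS} A.~Mansutti and M.~Starchak. Undecidability of word equations with length constraints via a ternary Euclidean algorithm. arXiv:2612.41401.

\bibitem{Rauzy} G.~Rauzy. \'Echanges d'intervalles et transformations induites. \emph{Acta Arith.}, 34(4):315--328, 1979.

\bibitem{RD} J.~M.~Robson and V.~Diekert. On quadratic word equations. In \emph{STACS 99}, Lecture Notes in Comput. Sci. 1563, pages 217--226. Springer, 1999.

\end{thebibliography}

\end{document}
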